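\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\epsilon}{\varepsilon}

\title{Finding the root of a growing tree by deleting its leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

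\maketitle

\begin{abstract}
The greedy likelihood algorithm of Navlakha and Kingsford reconstructs the past of a growing tree by repeatedly deleting the leaf that is most likely to have arrived last. Addario-Berry, Brandenberger, Briend, Broutin and Lugosi conjectured that it finds the root of a uniform attachment tree, and asked for an analysis of leaf stripping on preferential attachment trees. We settle both questions, for every concave non-decreasing attachment function. Under greedy likelihood, the rank of the root converges in law, and the limit exceeds $K$ with probability asymptotic to $cK^{-1/\lambda}$, where $\lambda$ is the Malthusian parameter. Leaf stripping has the same exponent. When the attachment is not uniform, deleting a uniformly chosen leaf beats greedy likelihood by an explicit factor.
\end{abstract}

\section{Introduction}

A growing tree with attachment function $f$ is a sequence $(T_n, n \geq 2)$ of random trees built by the following rule. The tree $T_2$ is an edge between two vertices labelled $1$ and $2$. Given $T_n$, the vertex $n+1$ is joined to a vertex $v$ chosen with probability proportional to $f(\deg v - 1)$. The vertex $1$ is called the root. Throughout the article,
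\begin{equation}
  \label{eqn:assumption}
  f : \Z_+ \to \R \text{ is non-decreasing and concave, with } f(0)=1.
\end{equation}
This covers uniform attachment $f \equiv 1$, the Barab\'asi--Albert tree $f(k)=k+1$, the affine rules $f(k)=1+\alpha k$ with $\alpha \geq 0$, and the sublinear rules $f(k)=(k+1)^\gamma$ with $0<\gamma<1$. The Malthusian parameter $\lambda$ is the solution of
\begin{equation}
  \label{eqn:malthus}
  \mu(\lambda)=1, \quad \text{where} \quad \mu(r) = \sum_{i \geq 1} \prod_{k=0}^{i-1} \frac{f(k)}{f(k)+r}.
\end{equation}
For an affine rule, $\lambda = 1+\alpha$.

In the root-finding problem, one observes $T_n$ without its labels and has to return $K$ vertices which include the root with probability at least $1-\epsilon$. Bubeck, Devroye and Lugosi \cite{BDL17} proved that, for uniform attachment and Barab\'asi--Albert trees, $K$ can be chosen independently of $n$. A natural way to produce such a set is to undo the growth, by deleting leaves (vertices of degree at most one) until at most $K$ vertices remain. We consider three rules.
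\begin{itemize}
  \item[(S)] \emph{Leaf stripping} deletes all the current leaves at each step. It is the peeling algorithm of \cite{SMGS19}, applied to a tree.
  \item[(U)] \emph{Uniform deletion} deletes one leaf, chosen uniformly at random.
  \item[(G)] \emph{Greedy likelihood}, proposed by Navlakha and Kingsford \cite{NK11}, deletes from the current tree $T$ the leaf $v$ which maximizes the probability that a growth step from $T \setminus \{v\}$ picks the neighbour of $v$. Ties are broken uniformly, and the last two vertices are deleted in a uniform order.
\end{itemize}
For uniform attachment, (G) coincides with (U). The \emph{rank of the root} $R_n$ is the number of vertices present just before the step at which the root is deleted. The procedure stopped as soon as at most $K$ vertices remain thus misses the root if and only if $R_n > K$.

The closest earlier result is due to Addario-Berry, Brandenberger, Briend, Broutin and Lugosi, and concerns leaf stripping with a deterministic number of rounds.

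\begin{fact}[Theorems 1 and 2 in \cite{ABBBL24}]
\label{fct:stripping}
Let $f \equiv 1$. There exist $\gamma_1, \gamma_2 > 0$ such that the following holds for $\epsilon$ small enough and $n$ large enough. After a suitable number of rounds of {\rm (S)}, with probability at least $1-\epsilon$, the root is present and at most $\epsilon^{-\gamma_1}$ vertices remain. Any number of rounds which keeps the root with probability at least $1-\epsilon$ leaves at least $\epsilon^{-\gamma_2}$ vertices with probability at least $1-\epsilon$.
\end{fact}

The exponents given by their proofs satisfy $\gamma_1 > 8e\log 2$ and $\gamma_2 < 1/e$. They conjectured that greedy likelihood has a similar performance on uniform attachment trees, and they left open the analysis of leaf stripping under preferential attachment. Their argument relies on an involution of increasing trees which preserves the uniform law.

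In this article, we prove the conjecture and solve the second problem for trees, with the exact exponent. Under \eqref{eqn:assumption}, we show in Theorem~\ref{thm:greedy} that for (U) and (G) the rank $R_n$ converges in law to a finite random variable $R$, and that
\begin{equation}
  \label{eqn:main}
  \P(R > K) \sim c K^{-1/\lambda} \quad \text{as } K \to \infty,
\end{equation}
for some $c \in (0,\infty)$. An asymptotic error probability $\epsilon$ therefore requires $(1+o(1))(c/\epsilon)^\lambda$ vertices. For (S), the error probability is of the same order $K^{-1/\lambda}$ (Theorem~\ref{thm:stripping}), and for affine rules the upper bound holds uniformly in $n$ (Proposition~\ref{prop:uniform}). When $f$ is not constant, the constant in \eqref{eqn:main} is strictly larger for (G) than for (U): in the Barab\'asi--Albert tree, using the likelihood multiplies it by $(7-4\sqrt{2})^{1/2} \approx 1.16$. We also prove that (U) recovers the arrival times of the other early vertices up to a tight factor. We do not treat preferential attachment graphs with cycles, which are also mentioned in \cite{ABBBL24}.

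For affine rules, the size $\epsilon^{-\lambda}$ has the same exponent as the one obtained by ranking vertices according to the largest component left by their removal, see Banerjee and Bhamidi \cite{BB22} and Coll Josifov, Devroye and Lugosi \cite{CDL26}. It is not the best possible among all algorithms. The optimal size is $\exp(\Theta(\sqrt{\log 1/\epsilon}))$ for uniform attachment \cite{BDL17,AFKLT24} and $\epsilon^{-1+o(1)}$ for the Barab\'asi--Albert tree \cite{CCLLR24}.

In the proofs we run the deletion with random delays, as in the election algorithms of \cite{MSZ15}. A vertex then typically disappears at a time equal to the weighted height of its subtree. Such heights are classically related to branching random walks \cite{Pit94,BD06}, and A\"id\'ekon's theorem \cite{Aid13} gives the limit law of one of them. To compare the heights of different vertices, we apply that theorem in all the subtrees rooted at a fixed generation, a technique used by Mallein \cite{Mal18} to add genealogical information to the extremal process of a branching random walk. In the limit, each vertex is seen with its true age plus a stationary noise. This explains the exponent: with probability $e^{-y}$, the root waits a time $y$ for its second neighbour, and it then looks younger than about $e^{\lambda y}$ other vertices.

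\paragraph*{Outline.}
Section~\ref{sec:scores} attaches a score to each vertex and bounds $R_n$ in terms of these scores. Their joint convergence in law is obtained in Section~\ref{sec:cv}. The results on the rank of the root are proved in Section~\ref{sec:root}, and the other vertices are treated in Section~\ref{sec:history}. The appendix contains two tail estimates and a law of large numbers.

\section{The scores of a growing tree}
\label{sec:scores}

We first embed the growing tree in a branching process. We then give a common description of the three deletion rules. The letter $C$ denotes a finite constant, whose value may vary.

\subsection{Construction in continuous time}

Let $0=\sigma_0<\sigma_1<\cdots$ have independent increments, $\sigma_{i+1}-\sigma_i$ being exponential with rate $f(i)$. Then $\mu(r) = \E \sum_{i \geq 1} e^{-r\sigma_i}$. Set $\alpha = \lim_{k \to \infty} f(k)/k$. For every $\gamma>\alpha$, the $i$th term of the series in \eqref{eqn:malthus} is $O(i^{-r/\gamma})$, so $\mu$ is finite on $(\alpha,\infty)$. By concavity $f(k) \geq 1+\alpha k$, hence $\mu(r) \geq 1/(r-\alpha)$, with equality in the affine case. It follows that $\lambda$ is well defined and that $\lambda \geq 1+\alpha$.

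Let $\calU$ be the set of words $oi_1\cdots i_k$ and $o'i_1 \cdots i_k$, with $k \geq 0$ and $i_1,\ldots,i_k \in \N$. We write $|v|=k$ for the generation of such a word, and $u \leq v$ if $u$ is a prefix of $v$. We turn $\calU$ into a tree by joining each $v$ to its children $vi$, and $o$ to $o'$. The vertices $o$ and $o'$ are regarded as each other's parent. When a quantity is defined from the side $\{v \geq o\}$, a prime denotes its counterpart for the side $\{v \geq o'\}$.

Give each $v$ an independent copy $(\sigma_i(v))$ of $(\sigma_i)$, and define birth times by
\[
  b(o)=b(o')=0, \qquad b(vi) = b(v)+\sigma_i(v).
\]
Let $t_n$ be the first time at which $n$ vertices are born. By the Athreya--Karlin embedding (see \cite[Section 2]{BB22}), we may take $T_n = \{v : b(v) \leq t_n\}$, with $o$ as the root. Set $Z_t = \#\{v \geq o : b(v) \leq t\}$. The next result requires that $\inf f>0$, that $\limsup f(k)/k<\lambda$ and that $1<\mu(r)<\infty$ for some $r$, all of which hold here.

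\begin{fact}[Theorem 3.5 in \cite{BB22}, see also \cite{Ner81}]
\label{fct:cmj}
As $t \to \infty$, $e^{-\lambda t}Z_t$ converges a.s.\ and in $L^2$ to a positive random variable $W$, whose law has no atom.
\end{fact}

In particular, $\|Z_t\|_2 \leq Ce^{\lambda t}$ for all $t \in \R$. Moreover, with $\rho_n = \lambda^{-1}\log n$,
\begin{equation}
  \label{eqn:defY}
  \lim_{n \to \infty} (t_n - \rho_n) = Y := -\lambda^{-1}\log (W+W') \quad \text{a.s.}
\end{equation}
If $W_v$ is the limit associated with the subtree of $v$, then for every $k$,
\begin{equation}
  \label{eqn:decompW}
  W = \sum_{v \geq o, |v|=k} e^{-\lambda b(v)} W_v \quad \text{a.s.}
\end{equation}
Indeed, Fatou's lemma gives one inequality, and both sides have the same mean.

\subsection{Deletion with waiting times}

From now on, case (G) refers to a non-constant $f$, so that $f(1)>1$ by concavity. Let $T$ have at least three vertices, and set $\Sigma = \sum_{u \in T} f(\deg u-1)$. The likelihood of a leaf whose neighbour has degree $k+1$ is
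\[
  \frac{f(k-1)}{\Sigma - 1 - f(k) + f(k-1)} = \left( 1 + \frac{\Sigma-1-f(k)}{f(k-1)} \right)^{-1}.
\]
This is strictly larger for $k \geq 2$ than for $k=1$. Thus (G) first deletes leaves whose neighbour has degree at least $3$. When there is no such leaf, we call the tree \emph{reduced}, and (G) deletes a uniform leaf.

In case (G), the \emph{core} of a tree is the subtree formed by the vertices that are not leaves. A step from a non-reduced tree does not change the core. A reduced tree is obtained from its core by attaching one pendant vertex to each leaf of the core (two if the core is a single vertex). A step from a reduced tree therefore removes a uniform leaf from the core. In cases (S) and (U), the core is by convention the whole tree.

We now choose a time scale. Set $\psi = \log \mu$ in case (S), and $\psi = \mu-1$ in cases (U) and (G). The function $-\psi(r)/r$ vanishes at $\lambda$, is positive on $(\lambda,\infty)$, and tends to $0$ at infinity since $\mu(r) \geq 1/r$. Let $\theta>\lambda$ be a point at which it reaches its maximum $\kappa$. Then
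\begin{equation}
  \label{eqn:theta}
  \psi(\theta) = -\kappa\theta \quad \text{and} \quad \frac{d\psi}{dr}(\theta) = -\kappa.
\end{equation}
For (U) and (G) on the Barab\'asi--Albert tree, $\theta = 2+\sqrt{2}$ and $\kappa = 3-2\sqrt{2}$. We fix once and for all $q \in (\lambda,\theta)$, and $p \in (1,2)$ such that $p\lambda<(2-p)q$.

Let $w_v = \kappa$ for all $v \in \calU$ in case (S). In the other cases, let $(w_v)$ be i.i.d.\ exponential variables with mean $\kappa$, independent of the birth times. Starting from $T_n$, we remove each vertex $v$ from the core $w_v$ units of time after it has become a leaf of the core. In case (G), the steps from non-reduced trees are performed instantly. By the lack of memory of the exponential law, this realizes the three rules. We denote by $T^*_n(s)$ the core once all the steps of time $s$ have been performed.

Set $b^*(v)=b(v)$ in cases (S) and (U), and $b^*(v)=b(v1)$ in case (G), so that the core of $T_n$ is $\{v : b^*(v) \leq t_n\}$. The \emph{score} of $v$ at time $t$ is defined by
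\begin{equation}
  \label{eqn:score}
  L_t(v) = \ind{b^*(v) \leq t}\Big( w_v + \max_{i \geq 1} L_t(vi) \Big).
\end{equation}
It is non-decreasing in $t$. We write $L$ for $L_{t_n}$, and $\Lambda_n = \min(L(o1),L(o2))$.

\begin{lemma}
\label{lem:core}
For $s \geq 0$, we have $T^*_n(s) \subset \{v : L(v)>s\}$, with equality if $s<\min(L(o),L(o'))$. If $L(o)>L(o')$, then $o \in T^*_n(L(o') \vee \Lambda_n)$.
\end{lemma}

\begin{proof}
All the terms in this proof refer to the core. By induction from the leaves, $v$ has no child left at time $\max_i L(vi)$, so it is removed by time $L(v)$. The same induction shows that if the parent of $v$ is present when $v$ becomes a leaf, then $v$ is removed exactly at time $L(v)$, because all its children have been removed in its presence. As the core stays connected, this applies to each vertex that becomes a leaf while $o$ and $o'$ are both present. The first claim follows.

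Assume that $L(o)>L(o')$. If $o'$ is present when $o$ becomes a leaf, then $o$ is removed at time $L(o)>L(o') \vee \Lambda_n$. Otherwise, $o'$ and at least one of $o1$, $o2$ are absent at that moment. Each of them either has score $0$ or was removed in the presence of $o$, at a time equal to its score. Hence $o$ does not become a leaf before time $L(o') \vee \Lambda_n$.
\end{proof}

\subsection{Bounds on the rank}

Set $\chi(x,w) = \ind{x>0}$ in cases (S) and (U), and $\chi(x,w) = \ind{x>0}+\ind{0<x \leq w}$ in case (G). We introduce the counts
\[
  N_n(s) = \sum_{v \geq o} \chi(L(v)-s,w_v), \qquad \bar{N}_n(s) = \#\{v \in T_n : v \geq o,\ L(v) \geq s\}.
\]
The additional term in case (G) counts the leaves of the core. By Lemma~\ref{lem:core}, for $0 \leq s<\min(L(o),L(o'))$, the tree has $N_n(s)+N_n'(s)$ vertices at time $s$.

\begin{lemma}
\label{lem:rank}
The following holds almost surely.
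\begin{enumerate}
  \item[(a)] If $L(o) \leq L(o')$, then $R_n \leq 2+2\bar{N}'_n(L(o))$. If $L(o') \leq L(o)$, then $R_n \leq 2+2\bar{N}_n(L(o'))$.
  \item[(b)] If $0<L(o)<\Lambda'_n$, then $R_n > N'_n(L(o))$.
  \item[(c)] In cases {\rm (U)} and {\rm (G)}, if $0<L(o)<L(o')$, then $R_n \leq 2+N'_n(L(o))$.
  \item[(d)] If $L(o)>L(o')$, then $R_n \leq 3\bar{N}_n(L(o') \vee \Lambda_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $0<L(o) \leq L(o')$. Just before time $L(o)$, the core consists of $o$ and of $\bar{N}'_n(L(o))$ other vertices, among which $o'$, and the tree is at most twice as large. If $L(o)=0$, then $o$ has no child and $n = 1+\bar{N}'_n(0)$. The same argument applies with the two sides exchanged, which gives (a).

In cases (U) and (G), a.s.\ no vertex $v \geq o'$ has a positive score equal to $L(o)$. Thus, if $0<L(o)<L(o')$, the side of $o'$ has $N'_n(L(o))$ vertices just before time $L(o)$, and the side of $o$ has at most two. This proves (c).

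Under the assumption of (b), the vertex $o$ leaves the core at time $L(o)$. This proves (b) in cases (S) and (U). In case (G), the pendant vertex of $o$ is deleted at that time. Then $o$ is a leaf whose neighbour $o'$ is also adjacent to $o'1$ and $o'2$, while all the other leaves have a neighbour of degree $2$. Hence $o$ is deleted next, and $R_n = 1+N'_n(L(o))$.

Under the assumption of (d), the core at time $L(o') \vee \Lambda_n$ contains $o$ and has at most $\bar{N}_n(L(o') \vee \Lambda_n)$ vertices, by Lemma~\ref{lem:core}. The tree is at most three times as large.
\end{proof}

\section{Joint convergence in law of the scores}
\label{sec:cv}

We begin with the score of a single vertex. We then build a candidate for the joint limit, and identify it using the branching property. The input on branching random walks is the following result, in which a particle may have infinitely many children.

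\begin{fact}[Theorem 1.1 and Corollary 3.5 in \cite{Aid13}]
\label{fct:aidekon}
Let $V$ be a supercritical non-lattice branching random walk. With sums taken over the first generation, set $X = \sum e^{-V}$ and $\widetilde{X} = \sum V_+e^{-V}$, and assume that
\[
  \E X = 1, \quad \E \sum Ve^{-V} = 0, \quad \E\Big( \sum V^2e^{-V} + X(\log_+ X)^2 + \widetilde{X}\log_+\widetilde{X} \Big) < \infty.
\]
Let $M_k$ be the minimum of $V$, and $D_k$ the sum of $Ve^{-V}$, over generation $k$. Then $D_k$ has an a.s.\ limit $D_\infty$, which is positive on survival, and for some $C^*>0$,
\[
  \lim_{k \to \infty} \P\big(M_k \geq \tfrac32 \log k + x\big) = \E \exp(-C^*e^xD_\infty), \quad x \in \R.
\]
Moreover, $\P(M_k \leq \frac32\log k - x) \leq C(1+x)e^{-x}$ for all $k \geq 1$ and $x \geq 0$.
\end{fact}

For $s \geq 0$, let $\tau_s = \inf\{t : L_t(o)>s\}$, and let $\tau^v_s$ be the same functional of the subtree of $v$. It is independent of $b(v)$, and
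\begin{equation}
  \label{eqn:duality}
  L_t(v)>s \iff b(v)+\tau_s^v \leq t.
\end{equation}
We set $m(s) = s+\frac{3}{2\theta}\log s$.

\begin{lemma}
\label{lem:oneScore}
As $s \to \infty$, with $s \in \kappa\N$ in case {\rm (S)}, $m(s)-\tau_s$ converges in law to a real random variable $\xi$ whose law has no atom. We have
\begin{equation}
  \label{eqn:upperTail}
  \P(m(s)-\tau_s \geq x) \leq Ce^{-qx} \quad \text{for all } s \geq \kappa \text{ and } x \in \R,
\end{equation}
and $\xi$ satisfies the same bound. If $(\xi_i)$ are i.i.d.\ copies of $\xi$, independent of $(w_o, (\sigma_i(o)))$, then
\begin{equation}
  \label{eqn:fixedPoint}
  w_o + \max_{i \geq 1}(\xi_i - \sigma_i(o)) \quad \text{has the law of } \xi.
\end{equation}
\end{lemma}

\begin{proof}
Consider the line
\[
  \calL_s = \Big\{ v \geq o : \sum_{u<v} w_u \leq s < \sum_{u \leq v} w_u \Big\},
\]
and set $\beta(v) = b^*(v)-b^*(o)$. Since $b^*$ increases along lines of descent, we have $\tau_s = b^*(o)+\min_{\calL_s}\beta$.

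The sequences $(\beta(vi)-\beta(v), i \geq 1)$, indexed by $v \geq o$, are i.i.d.\ and independent of $b^*(o)$, and their $i$th term has the law of $\sigma_i$. This is clear in cases (S) and (U). In case (G), we have $\beta(vi)-\beta(v) = \sigma_i(v)-\sigma_1(v)+\sigma_1(vi)$. Distinct vertices $v$ thus use disjoint sets of exponential increments, and none of them uses $\sigma_1(o)$.

A given $v \geq o$ of generation $k$ belongs to $\calL_s$ with probability $e^{-s/\kappa}(s/\kappa)^k/k!$ in cases (U) and (G), and if and only if $k = \lfloor s/\kappa \rfloor$ in case (S). Therefore
\begin{equation}
  \label{eqn:laplace}
  \E \sum_{v \in \calL_s} e^{-r\beta(v)} = e^{s\psi(r)/\kappa}, \quad r>\alpha,
\end{equation}
where $s \in \kappa\N$ in case (S). Let $\delta = \kappa$ in case (S), and $\delta = 2^{-j}\kappa$ for some $j \geq 0$ otherwise. By the lack of memory of the waiting times in the latter case,
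\[
  V_k(v) = \theta(\beta(v)-k\delta), \quad v \in \calL_{k\delta},
\]
are the positions at generation $k$ of a branching random walk. It is supercritical and non-lattice, and it survives a.s. By \eqref{eqn:theta} and \eqref{eqn:laplace}, it satisfies the two equalities required in Fact~\ref{fct:aidekon}.

To check integrability, note that $(1+V_1(v)^2)e^{-V_1(v)} \leq Ce^{-q\beta(v)}$, and that
\[
  e^{-qb^*(o)} \sum_{v \geq o} e^{-q\beta(v)} \leq \sum_{v \geq o} e^{-qb(v)} = q\int_0^\infty e^{-qt}Z_t\,dt.
\]
The right-hand side is in $L^2$ since $q>\lambda$. The two factors on the left are independent, so $\sum_{v \geq o} e^{-q\beta(v)}$ is in $L^2$, which is enough.

Fact~\ref{fct:aidekon} now gives the convergence of $m(s)-\tau_s$ along $\delta\N$, to a limit with no atom. This limit does not depend on $j$, as $\kappa\N \subset \delta\N$. Since $\tau_s$ is non-decreasing in $s$ and $m(s+\delta)-m(s) \to \delta$, letting $j \to \infty$ yields the convergence along real $s$ in cases (U) and (G). The last bound of Fact~\ref{fct:aidekon} gives \eqref{eqn:upperTail} on $\kappa\N$, and monotonicity extends it to all $s \geq \kappa$.

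Finally, $\tau_s = \min_i (\sigma_i(o)+\tau^{oi}_{s-w_o})$ on $\{w_o \leq s\}$. Given $w_o$ and $(\sigma_i(o))$, the probability that $m(s)-\tau_s \leq x$ is thus a product whose $i$th factor tends to $F(x+\sigma_i(o)-w_o)$, where $F$ is the distribution function of $\xi$. By \eqref{eqn:upperTail}, this factor is $1-O(e^{-q\sigma_i(o)})$, uniformly for large $s$. The product therefore converges, which proves \eqref{eqn:fixedPoint}.
\end{proof}

Write $\omega = (w_v,(\sigma_i(v)))_{v \in \calU}$, and let $\calF_k$ be generated by the coordinates of $\omega$ with $|v|<k$. Take i.i.d.\ copies $(\xi_v, |v|=k)$ of $\xi$, independent of $\calF_k$. Set $\ell(v) = \xi_v-b(v)$ at generation $k$, and extend $\ell$ to the earlier generations by
\begin{equation}
  \label{eqn:recursion}
  \ell(v) = w_v+\max_{i \geq 1}\ell(vi).
\end{equation}
By \eqref{eqn:fixedPoint}, these laws are consistent as $k$ varies. Kolmogorov's theorem thus defines a family $(\ell(v), v \in \calU)$ jointly with $\omega$. This is the construction of an invariant recursive tree process in \cite{AB05}. We set $\xi_v = \ell(v)+b(v)$ for all $v$. For each $k$, the subtrees rooted at generation $k$, marked by $\omega$ and $(\xi_v)$, are i.i.d.\ and independent of $\calF_k$. In particular, the two sides are independent.

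Let $a_n = \rho_n-\frac{3}{2\theta}\log\rho_n$, so that $m(a_n+x)-\rho_n \to x$ locally uniformly in $x$. In cases (U) and (G), we set $k_n=a_n$, $\phi=0$ and $[x]=x$. In case (S), we set $[x] = \kappa\lceil x/\kappa \rceil$, and we restrict $n$ to a sequence along which $a_n-k_n \to \phi$, for some $k_n \in \kappa\Z$ and $\phi \in \R$. Every sequence has such a subsequence.

\begin{theorem}
\label{thm:scores}
Under assumption \eqref{eqn:assumption}, jointly with any random variable which is a function of $\omega$, we have
\[
  \lim_{n \to \infty} \big(L_{t_n}(v)-k_n, v \in \calU\big) = \big([\phi+Y+\ell(v)], v \in \calU\big) \quad \text{in law,}
\]
for the product topology. Moreover, for all $x \in \R$ and $\epsilon>0$, there is a finite set $\mathcal{V} \subset \calU$ such that
\begin{equation}
  \label{eqn:finite}
  \limsup_{n \to \infty} \P\big(\exists v \notin \mathcal{V} : L_{t_n}(v)>a_n+x\big) \leq \epsilon.
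\end{equation}
\end{theorem}

\begin{proof}
We first replace $t_n$ by $\rho_n+h$, for a fixed $h \in \R$. By \eqref{eqn:duality} and \eqref{eqn:upperTail}, for fixed $x$ and large $n$,
\begin{equation}
  \label{eqn:firstMoment}
  \P\big(L_{\rho_n+h}(v)>a_n+x\big) \leq Ce^{q(h-x)}\E e^{-qb(v)} \quad \text{for all } v \in \calU.
\end{equation}
The right-hand side is summable in $v$, as $\mu(q)<1$. Since $t_n-\rho_n$ is tight and the scores are monotone in time, this proves \eqref{eqn:finite}.

Given $\calF_k$, the scores at generation $k$ are independent. By \eqref{eqn:duality} and Lemma~\ref{lem:oneScore}, for $|v|=k$ and $x \in \R$, with $x \in \kappa\Z$ in case (S),
\[
  \lim_{n \to \infty} \P\big(L_{\rho_n+h}(v)-k_n>x \,\big|\, \calF_k\big) = \P\big([\phi+h+\ell(v)]>x \,\big|\, \calF_k\big).
\]
The pairs $(\omega, L_{\rho_n+h}-k_n)$ are therefore tight. In any subsequential limit $(\omega,\widetilde{\ell}\,)$, the law of generation $k$ given $\calF_k$ is the same for $\widetilde{\ell}$ as for $[\phi+h+\ell]$.

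By \eqref{eqn:firstMoment} and the tightness of $L_{\rho_n+h}(v1)-k_n$, the maximum in \eqref{eqn:score} is attained at some $i \leq I$ with a probability that tends to $1$ as $n \to \infty$ and then $I \to \infty$. Hence $\widetilde{\ell}$ satisfies \eqref{eqn:recursion}. So does $[\phi+h+\ell]$, as $w_v = \kappa$ in case (S). This recursion determines the generations before $k$ from $\calF_k$ and generation $k$. As $k$ is arbitrary, $(\omega,\widetilde{\ell}\,)$ has the law of $(\omega,[\phi+h+\ell])$.

Let $E$ be an event depending on $\omega$, and $g$ a bounded continuous function of finitely many coordinates. Approximating $\mathbf{1}_E$ in $L^1$ by bounded continuous functions of $\omega$, we get
\begin{equation}
  \label{eqn:stable}
  \lim_{n \to \infty} \E\big(\mathbf{1}_E\, g(L_{\rho_n+h}-k_n)\big) = \E\big(\mathbf{1}_E\, g([\phi+h+\ell])\big).
\end{equation}
By summation, \eqref{eqn:stable} remains true when $h$ is a function of $\omega$ with countably many values. We apply it to $h_- = \delta\lfloor Y/\delta \rfloor-\delta$ and $h_+ = h_-+3\delta$, with $\delta>0$. By \eqref{eqn:defY}, a.s.\ $\rho_n+h_- \leq t_n \leq \rho_n+h_+$ for large $n$. If $g$ is non-decreasing, the limit points of $\E(\mathbf{1}_E\,g(L_{t_n}-k_n))$ thus lie between the two numbers $\E(\mathbf{1}_E\,g([\phi+h_\pm+\ell]))$.

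The law of $Y+\ell(v)$ has no atom: if for instance $v \geq o$, then $W'$ has no atom and is independent of $(W,\ell(v))$. Both numbers therefore tend to $\E(\mathbf{1}_E\,g([\phi+Y+\ell]))$ as $\delta \to 0$. Since non-decreasing test functions determine convergence in law, the proof is complete.
\end{proof}

\section{The rank of the root}
\label{sec:root}

We now combine Lemma~\ref{lem:rank} with Theorem~\ref{thm:scores}. The limiting versions of the quantities in that lemma are $\Lambda = \min(\ell(o1),\ell(o2))$ and
\[
  N(s) = \sum_{v \geq o} \chi(\ell(v)-s,w_v), \qquad \bar{N}(s) = \#\{v \geq o : \ell(v) \geq s\}.
\]
Set $B = \E e^{\lambda\xi}$ in cases (S) and (U), and $B = (1+\lambda\kappa)\E e^{\lambda\xi}$ in case (G). It is finite by Lemma~\ref{lem:oneScore}. The next estimates are proved in the appendix.

\begin{lemma}
\label{lem:estimates}
As $y$ increases to $\infty$, $e^y\,\P(\xi<-y)$ increases to a limit $A \in (0,\infty)$. Moreover, $\|N(s)\|_p \leq Ce^{-\lambda s}$ for all $s \in \R$, and
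\[
  \lim_{s \to -\infty} e^{\lambda s}N(s) = BW \quad \text{in probability.}
\]
\end{lemma}

In each of the three cases, we define the constant
\begin{equation}
  \label{eqn:constant}
  c = A\,B^{1/\lambda}\,\E\big(W^{1/\lambda}\big) \in (0,\infty).
\end{equation}

\begin{theorem}
\label{thm:greedy}
Assume \eqref{eqn:assumption}. For uniform deletion and for greedy likelihood, $R_n$ converges in law to a finite random variable $R$, and
\[
  \lim_{K \to \infty} K^{1/\lambda}\,\P(R>K) = c.
\]
If $f$ is not constant, the two constants are related by $c_{\mathrm{G}} = (1+\lambda\kappa)^{1/\lambda}c_{\mathrm{U}}$, where $\kappa = \max_{r>\lambda}(1-\mu(r))/r$.
\end{theorem}

For $f \equiv 1$, this proves the conjecture of \cite{ABBBL24}, with a confidence set whose size is linear in $1/\epsilon$. For leaf stripping, the rounding in Theorem~\ref{thm:scores} depends on the subsequence, and we determine only the order of the error probability.

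\begin{theorem}
\label{thm:stripping}
Assume \eqref{eqn:assumption}. For leaf stripping, there exist $0<c_1<c_2<\infty$ such that for all $K \geq 1$,
\[
  c_1K^{-1/\lambda} \leq \liminf_{n \to \infty}\P(R_n>K) \leq \limsup_{n \to \infty}\P(R_n>K) \leq c_2K^{-1/\lambda}.
\]
\end{theorem}

Both theorems rest on the following computation. The function $N$ is right-continuous and non-increasing. In case (G), monotonicity holds because $N(s)$ is the number of vertices plus the number of childless vertices of the finite rooted tree $\{v \geq o : \ell(v)>s\}$. Setting $x_K = \sup\{s : N(s) \geq K\}$, we thus have
\begin{equation}
  \label{eqn:quantile}
  N(s) \geq K \iff s<x_K, \qquad \text{and} \qquad \bar{N}(s) \geq K \implies s \leq x_K.
\end{equation}

\begin{lemma}
\label{lem:quantile}
We have $x_K \to -\infty$ in probability. Let $h \in \R$, and let $(E_K)$ be events depending only on the side of $o'$, such that $\P(E_K) \to \pi \in \{0,1\}$. Then
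\[
  \lim_{K \to \infty} K^{1/\lambda}\,\P\big(\ell(o)<x'_K+h,\ E_K\big) = \pi e^hc.
\]
The same holds with a weak inequality, and with the two sides exchanged.
\end{lemma}

\begin{proof}
For $u>0$ and $s = \lambda^{-1}\log(u/K)$, we have $Ke^{\lambda x_K}>u$ if and only if $e^{\lambda s}N(s) \geq u$. By Lemma~\ref{lem:estimates}, $Ke^{\lambda x_K} \to BW$ in probability, and $\P(Ke^{\lambda x_K}>u) \leq Cu^{-p}$. Since $p\lambda>1$, it follows that $K^{1/\lambda}e^{x_K} \to (BW)^{1/\lambda}$ in $L^1$.

Write $A(y) = e^y\,\P(\xi<-y) \leq A$. As $\ell(o) = \xi_o$ is independent of the side of $o'$, the quantity under study equals
\[
  \E\big(K^{1/\lambda}e^{x'_K+h}\,A(-x'_K-h)\,\mathbf{1}_{E_K}\big),
\]
which converges to $\pi e^hc$. The last assertion holds by symmetry, and because the law of $\xi$ has no atom.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Fix $x \in \R$. By Theorem~\ref{thm:scores}, and since $Y+\ell(v)$ has no atom, the finite set $\{v : L(v)>a_n+x\}$ converges in law to $\{v : Y+\ell(v)>x\}$. By Lemma~\ref{lem:core}, it equals a given tree $\mathbf{t}$ containing $o$ and $o'$ if and only if $T_n^*(a_n+x) = \mathbf{t}$. Conditionally on this event, the law of $R_n$ depends only on $\mathbf{t}$, by the Markov property of the deletion. Hence the total variation distance between the laws of $R_n$ and $R_{n'}$ is at most
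\[
  2\,\P\big(Y+\min(\ell(o),\ell(o')) \leq x\big)+o(1) \quad \text{as } n,n' \to \infty.
\]
Letting $x \to -\infty$, we see that these laws converge to a probability law on $\N$.

We next pass to the limit in Lemma~\ref{lem:rank}. The counts appearing there are unchanged by a common shift of the scores. By \eqref{eqn:finite}, they involve only a fixed finite set of vertices, except on an event of arbitrarily small probability. Almost surely, $\ell(o)$ differs from $\ell(v)$ and from $\ell(v)-w_v$ for all $v \geq o'$. Thus $N'_n(L(o))$ converges in law to $N'(\ell(o))$, jointly with the scores. The count in (d) is an upper semicontinuous function of the scores. Using (b), (c), (d) and \eqref{eqn:quantile}, we obtain for $K \geq 2$ and $k = \lceil K/3 \rceil$,
\[
  \P\big(\ell(o)<x'_K<\Lambda'\big) \leq \P(R>K) \leq \P\big(\ell(o)<x'_{K-1}\big)+\P\big(\ell(o') \leq x_k,\ \Lambda \leq x_k\big).
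\]
By Lemma~\ref{lem:quantile}, the last term is $o(K^{-1/\lambda})$, while the left-hand side and the first term on the right are asymptotic to $cK^{-1/\lambda}$.

It remains to compare the two constants. The product $A\,(\E e^{\lambda\xi})^{1/\lambda}$ is unchanged when $\xi$ is translated. It is thus enough to show that the laws of $\xi$ in cases (U) and (G) are translates of one another. Take $\delta=\kappa$ in the proof of Lemma~\ref{lem:oneScore}. Let $V_k$, $M_k$ and $D_k$ refer to case (U), and let $D_k^{\mathrm{G}}$ refer to case (G). By Fact~\ref{fct:aidekon}, the two distribution functions are
\[
  \E\exp\big(-C_1e^{-\theta x}D_\infty\big) \quad \text{and} \quad \E\exp\big(-C_2e^{-\theta x}e^{-\theta\sigma_1(o)}D_\infty^{\mathrm{G}}\big),
\]
for some $C_1,C_2>0$. Moreover,
\[
  e^{-\theta\sigma_1(o)}D_k^{\mathrm{G}} = \sum_{v \in \calL_{k\kappa}} \big(V_k(v)+\theta\sigma_1(v)-\theta\sigma_1(o)\big)e^{-V_k(v)-\theta\sigma_1(v)}.
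\]
As $M_k \to \infty$ in probability and $D_k$ converges, both $\sum e^{-V_k(v)}$ and $\sum V_k(v)^2e^{-2V_k(v)}$ tend to $0$ in probability. The first limit allows us to drop $\theta\sigma_1(v)-\theta\sigma_1(o)$ from the parentheses. Given $\calL_{k\kappa}$ and $V_k$, the variables $(\sigma_1(v), v \in \calL_{k\kappa})$ are independent standard exponentials. The second limit and Chebyshev's inequality then give $e^{-\theta\sigma_1(o)}D_\infty^{\mathrm{G}} = D_\infty/(1+\theta)$ a.s., as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stripping}]
We work along a subsequence as in Theorem~\ref{thm:scores}. The scores now take values in the discrete set $\kappa\Z$, so by \eqref{eqn:finite} all the counts in Lemma~\ref{lem:rank} converge in law. Note that $x>y+\kappa$ implies $[x]>[y]$, and that $[x] \geq [y]$ implies $x>y-\kappa$. By (a), (b) and \eqref{eqn:quantile}, for $K \geq 2$ every limit point of $\P(R_n>K)$ lies between
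\[
  \P\big(\ell(o)+\kappa<x'_K<\Lambda'\big) \quad \text{and} \quad 2\,\P\big(\ell(o)-\kappa \leq x'_{\lfloor K/2 \rfloor}\big).
\]
These bounds do not depend on the subsequence, and both are of order $K^{-1/\lambda}$ by Lemma~\ref{lem:quantile}. Small values of $K$ are covered by monotonicity.
\end{proof}

For uniform and affine attachment, the upper bound does not require $n$ to be large.

\begin{proposition}
\label{prop:uniform}
Let $f(k) = 1+\alpha k$ with $\alpha \geq 0$. For each of the three rules, $\P(R_n>K) \leq CK^{-1/(1+\alpha)}$ for all $n \geq 2$ and $K \geq 1$.
\end{proposition}

\begin{proof}
The total birth rate of a tree with $n$ vertices is $n+\alpha(n-2)$, whatever its shape. Hence $t_n$ is independent of $R_n$. By \eqref{eqn:defY}, there is $h$ such that for each $n$, we have $\P(t \leq t_n \leq t+h) \geq 1/2$ for some $t = t(n) \geq 0$. Let
\[
  H(s) = \#\{v \geq o' : b(v) \leq t+h,\ L_{t+h}(v) \geq s\}.
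\]
By Lemma~\ref{lem:rank}(a), symmetry and the monotonicity of the scores, for $K \geq 2$,
\[
  \P(R_n>K) \leq 2\,\P(R_n>K,\ t \leq t_n \leq t+h) \leq 4\,\P\big(H(L_t(o)) \geq \lfloor K/2 \rfloor\big).
\]

Set $y_j = t-m(j\kappa)$ for $j \geq 1$, as well as $I_1 = [0,\kappa]$ and $I_j = ((j-1)\kappa,j\kappa]$ for $j \geq 2$. The variables $m(j\kappa)-\tau_{j\kappa}$ are tight, and $\tau_s \leq \min_i(\sigma_i(o)+\tau_s^{oi})$. Lemma~\ref{lem:leftTail} thus gives $\P(L_t(o) \in I_j) \leq \P(\tau_{j\kappa}>t) \leq Ce^{-y_j}$. For $s \in I_j$, we also have $\|H(s)\|_p \leq Ce^{\lambda y_j}$. This follows from $H \leq Z'_{t+h}$ if $j=1$. If $j \geq 2$, it follows from \eqref{eqn:duality}, \eqref{eqn:upperTail} and Lemma~\ref{lem:moment}, applied to $\eta_v = m((j-1)\kappa)-\tau^v_{(j-1)\kappa}$. As $H$ and $L_t(o)$ are independent,
\[
  \P(R_n>K) \leq C\sum_{j \geq 1} e^{-y_j}\min\big(1,K^{-p}e^{p\lambda y_j}\big) \leq CK^{-1/\lambda},
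\]
because the $y_j$ are at least $\kappa$ apart and $p\lambda>1$.
\end{proof}

\section{The rank as an estimate of the arrival time}
\label{sec:history}

The algorithm of \cite{NK11} was designed to recover the whole order of arrival. Let $R_n(j)$ be the number of vertices present just before the vertex labelled $j$ is deleted, which is the estimate of $j$ given by the algorithm. We identify its multiplicative error for uniform deletion, and hence for greedy likelihood on the uniform attachment tree.

\begin{theorem}
\label{thm:history}
Assume \eqref{eqn:assumption}. In case {\rm (U)}, for each $j$, the rank $R_n(j)$ converges in law to a finite random variable $R(j)$, and
\[
  \lim_{j \to \infty} \frac{R(j)}{j} = e^{-\lambda\xi}\,\E e^{\lambda\xi} \quad \text{in law.}
\]
\end{theorem}

\begin{proof}
Let $v_j \in \calU$ be the vertex labelled $j$. It is a function of $\omega$, so Theorem~\ref{thm:scores} holds jointly with $v_j$. The convergence of $R_n(j)$ then follows as in the proof of Theorem~\ref{thm:greedy}, by conditioning on $v_j$ and on the tree at time $a_n+x$.

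The event $\{v_j=v\}$ depends only on the variables $\sigma_i(u)$ with $u$ outside the subtree of $v$. Hence $\xi_{v_j}$ has the law of $\xi$. By \eqref{eqn:defY},
\[
  \ell(v_j) = \xi_{v_j}-t_j = \xi_{v_j}-\rho_j-Y+o(1).
\]
In particular, $\ell(v_j)<\min(\ell(o),\ell(o'))$ with probability tending to $1$ as $j \to \infty$. When $L(v_j)<\min(L(o),L(o'))$, Lemma~\ref{lem:core} gives $R_n(j) = \#\{v : L(v) \geq L(v_j)\}$. Up to an error in probability that vanishes as $j \to \infty$, the rank $R(j)$ thus lies stochastically between $(N+N')(\ell(v_j))$ and $(N+N')(\ell(v_j)-\epsilon)$, for any $\epsilon>0$.

Since $N$ is monotone, the convergence in Lemma~\ref{lem:estimates} holds uniformly over $s$ within a bounded distance of $-\rho_j$. It therefore applies at these random levels. As $W+W' = e^{-\lambda Y}$, we obtain for $\epsilon \geq 0$,
\[
  \frac{1}{j}(N+N')(\ell(v_j)-\epsilon) - Be^{\lambda\epsilon}e^{-\lambda\xi_{v_j}} \longrightarrow 0 \quad \text{in probability.}
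\]
We conclude by letting $\epsilon \to 0$.
\end{proof}

\appendix

\section{Tail estimates and a law of large numbers}

We first prove two bounds, in a form that applies both to the limiting scores and to the scores at a finite time. We then deduce Lemma~\ref{lem:estimates}.

\begin{lemma}
\label{lem:leftTail}
Let $\eta$ be a real random variable which stochastically dominates $\sup_i(\eta_i-\sigma_i)$, where the $\eta_i$ are i.i.d.\ copies of $\eta$, independent of $(\sigma_i)$. If $\P(\eta<-y_0) \leq 1/2$, then $\P(\eta<-y) \leq e^{2+y_0-y}$ for all $y \in \R$.
\end{lemma}

\begin{proof}
By translation, we may assume that $y_0=0$. Set $G(y) = \P(\eta<-y)$. As $f \geq 1$, we can couple $(\sigma_i)$ with the points $(\Gamma_i)$ of a Poisson process of rate $1$ on $\R_+$, in such a way that $\sigma_i \leq \Gamma_i$. Since $G$ is non-increasing, for $y \geq 0$,
\[
  G(y) \leq \E\prod_{i \geq 1}G(y-\Gamma_i) \leq \exp\Big(-y+\int_0^yG(x)\,dx\Big).
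\]
Using $G \leq 1/2$ on $\R_+$, we first get $G(y) \leq e^{-y/2}$. The integral is then at most $2$, which proves the claim.
\end{proof}

\begin{lemma}
\label{lem:moment}
Let $(\eta_v, v \geq o)$ be random variables such that each $\eta_v$ is independent of $b(v)$, and $\P(\eta_v \geq x) \leq C_0e^{-qx}$ for $x \geq 0$. Then, for a constant $C$ that depends on these variables only through $C_0$,
\[
  \big\|\#\{v \geq o : \eta_v-b(v) \geq s\}\big\|_p \leq Ce^{-\lambda s} \quad \text{for all } s \in \R.
\]
\end{lemma}

\begin{proof}
The count is at most $Z_{-s}+\sum_{j \geq 0}X_j$, where
\[
  X_j = \#\{v \geq o : b(v) \leq j+1-s,\ \eta_v \geq j\}.
\]
We have $\E X_j \leq Ce^{\lambda(j-s)-qj}$ by independence, and $\E X_j^2 \leq \E Z_{j+1-s}^2 \leq Ce^{2\lambda(j-s)}$. H\"older's inequality gives
\[
  \E X_j^p \leq (\E X_j)^{2-p}(\E X_j^2)^{p-1} \leq Ce^{-p\lambda s}e^{(p\lambda-(2-p)q)j}.
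\]
By the choice of $p$, the norms $\|X_j\|_p$ add up to at most $Ce^{-\lambda s}$.
\end{proof}

The law of large numbers in Lemma~\ref{lem:estimates} is of the type proved by Nerman \cite{Ner81}. We give a direct proof, because the marks $\xi_v$ are dependent along lines of descent.

\begin{proof}[Proof of Lemma~\ref{lem:estimates}]
By \eqref{eqn:fixedPoint}, $\xi$ has the law of $\zeta-\sigma_1(o)$, where
\[
  \zeta = w_o+\max_{i \geq 1}\big(\xi_i-(\sigma_i(o)-\sigma_1(o))\big)
\]
is independent of the standard exponential variable $\sigma_1(o)$. Hence $e^y\,\P(\xi<-y) = \E\min(e^y,e^{-\zeta})$, which increases to $A = \E e^{-\zeta}>0$. This limit is finite by Lemma~\ref{lem:leftTail}. The bound on $\|N(s)\|_p$ follows from Lemma~\ref{lem:moment} with $\eta_v = \xi_v$.

We next compute the mean of $N(s)$. Let $z(t) = \E\#\{v \geq o : b(v)<t\}$. By Fact~\ref{fct:cmj}, $e^{-\lambda t}z(t)$ is bounded on $\R$ and tends to $\E W$. As $(\xi_v,w_v)$ is independent of $b(v)$, we have $\E N(s) = \E z(\xi_o-s)$ in cases (S) and (U), and
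\[
  \E N(s) = 2\E z(\xi_o-s)-\E z(\xi_o-w_o-s)
\]
in case (G). In that case, $\xi_o-w_o$ is independent of $w_o$ by \eqref{eqn:recursion}, so that $\E e^{\lambda(\xi_o-w_o)} = (1-\lambda\kappa)\E e^{\lambda\xi}$. In all cases, dominated convergence yields $e^{\lambda s}\E N(s) \to B\E W$ as $s \to -\infty$.

The family $\Delta(s) = e^{\lambda s}N(s)-BW$, $s \in \R$, is thus bounded in $L^p$, and $d(s) = \E\Delta(s)$ tends to $0$ as $s \to -\infty$. Fix $k \geq 1$. With sums restricted to $v \geq o$, \eqref{eqn:decompW} gives
\begin{multline*}
  \Delta(s) = e^{\lambda s}\sum_{|v|<k}\chi(\ell(v)-s,w_v)+\sum_{|v|=k}e^{-\lambda b(v)}d(s+b(v))\\
  +\sum_{|v|=k}e^{-\lambda b(v)}(\Delta_v-d)(s+b(v)),
\end{multline*}
where the $\Delta_v$ are i.i.d.\ copies of $\Delta$, independent of $\calF_k$. For $r \in (\alpha,\lambda)$, the mean of the first term is at most $2e^{(\lambda-r)s}\E(e^{r\xi})\sum_{j<k}\mu(r)^j$, which tends to $0$ as $s \to -\infty$. The second term tends to $0$ in $L^1$ by dominated convergence.

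For independent centred variables, the inequality of von Bahr and Esseen \cite{BE65} states that $\E|\sum X_i|^p \leq 2\sum\E|X_i|^p$. Applied conditionally on $\calF_k$, it bounds the $p$th moment of the third term by
\[
  C\E\sum_{|v|=k}e^{-p\lambda b(v)} = C\mu(p\lambda)^k,
\]
uniformly in $s$. As $\mu(p\lambda)<1$, letting $s \to -\infty$ and then $k \to \infty$ shows that $\Delta(s) \to 0$ in $L^1$.
\end{proof}

\end{document}
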